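\documentclass[a4paper]{article}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{out}{Outline}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\G}{\hat{G}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Counting stable lattices in a Hida deformation\\ by Stickelberger's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D.~Yan bounded the number of isomorphism classes of stable lattices at each arithmetic point of a residually reducible Hida deformation in terms of the Kubota--Leopoldt $p$-adic $L$-function, and gave two criteria for equality. We give a short proof of his full theorem. It uses Stickelberger's theorem in place of the Iwasawa main conjecture.
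\end{abstract}
\tableofcontents

\section{Introduction}

Let $p$ be an odd prime and $u$ a topological generator of $1+p\Z_p$. We regard $\overline{\Q}$ as a subfield of both $\mathbf{C}$ and $\overline{\Q}_p$, and put $G_{\Q}=\Gal(\overline{\Q}/\Q)$. The symbols $\chi_{\mathrm{cyc}}$, $\omega$ and $\phi$ stand for the $p$-adic cyclotomic character, the Teichm\"uller character and Euler's function. For a prime $l$, let $I_l\subset D_l\subset G_{\Q}$ be an inertia group and its decomposition group. Frobenius elements are normalized so that $\chi_{\mathrm{cyc}}(\mathrm{Frob}_l)=l$, and a Dirichlet character $\psi$ is viewed as a Galois character by $\psi(\mathrm{Frob}_l)=\psi(l)$. For $\zeta\in\mu_{p^\infty}$, let $\chi_\zeta$ be the character of $\Z_p^\times/\mu_{p-1}$ with $\chi_\zeta(u)=\zeta$.

Herbrand deduced from Stickelberger's theorem that, for even $k$ with $2\le k\le p-3$, the $\omega^{1-k}$-part of the $p$-class group of $\Q(\mu_p)$ vanishes unless $p$ divides the Bernoulli number $B_k$. Ribet \cite{R1} obtained the converse by choosing a suitable stable lattice in the Galois representation $\rho_f$ of a cusp form $f$. One may ask how large the set $\mathcal{L}(\rho_f)$ of isomorphism classes of stable lattices is. Greenberg and Monsky found that it has two elements for Ramanujan's $\Delta$ and $p=691$ (see \cite{M}). Yan \cite{Y} studied the question when $f$ moves in a Hida deformation.

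His setting is the following. Let $N$ be prime to $p$, let $\chi$ be a Dirichlet character of conductor $Np$, and put $\Lambda=\Z_p[\chi][[X]]$. Let $(\I,\m)$ be an integrally closed local domain, finite and flat over $\Lambda$. Let $\mathfrak{X}_{\I}$ be the set of continuous $\Z_p[\chi]$-algebra homomorphisms $\varphi:\I\to\overline{\Q}_p$ such that
$$\varphi(1+X)=\zeta_\varphi u^{k_\varphi-2},\qquad k_\varphi\in\Z_{\ge2},\quad \zeta_\varphi\in\mu_{p^\infty}.$$
Let $S^{\mathrm{ord}}(\chi,\I)$ be the module of series $\F=\sum_{n\ge1}c(n,\F)q^n\in\I[[q]]$ such that every $f_\varphi=\varphi(\F)$ is an ordinary cusp form of weight $k_\varphi$, level $Np^{r+1}$ and character $\chi_{\zeta_\varphi}\chi\omega^{1-k_\varphi}$, where $p^r$ is the order of $\zeta_\varphi$. The $\Lambda$-algebra $\mathbf{T}(\chi,\Lambda)$ generated by the Hecke operators $T(l)$ acts on $S^{\mathrm{ord}}(\chi,\Lambda)$ and on $S^{\mathrm{ord}}(\chi,\I)$.

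Fix a normalized eigenform $\F\in S^{\mathrm{ord}}(\chi,\I)$. It has a Galois representation $\rho_{\F}$, with semisimple residual representation $\rho_{\F}(\m)$. Lattices in $\rho_{f_\varphi}$ are taken over the valuation ring $\mathcal{O}_\varphi$ of $K_\varphi=\mathrm{Frac}\,\varphi(\I)$, and $\varpi_\varphi$ is a uniformizer of this ring.

Put $F_\infty=\Q(\mu_{Np^\infty})$. Let $X_\infty$ (resp.\ $Y_\infty$) be the Galois group of the largest abelian pro-$p$ extension of $F_\infty$ that is unramified everywhere (resp.\ outside $Np$). Let $\Delta_{Np}$ be the Galois group of $F_\infty$ over the cyclotomic $\Z_p$-extension of $\Q$. For a character $\varepsilon$ of $\Delta_{Np}$ and a $\Z_p[\Delta_{Np}]$-module $M$, we write $M^\varepsilon$ for the quotient $M\otimes_{\Z_p[\Delta_{Np}]}\Z_p[\varepsilon]$ of $M$.

\begin{thm}[Yan {\cite[Theorem 1.5]{Y}}]\label{main}
Let $p\nmid\phi(N)$, and let $\rho_{\F}(\m)\cong\psi_1\oplus\psi_2$ with $\psi_1$ unramified and $\psi_2$ ramified at $p$. Suppose that
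\begin{itemize}
\item[(D)] $\psi_1,\psi_2$ are the reductions of Dirichlet characters $\chi_1,\chi_2$ of coprime conductors with $\chi_1\chi_2=\chi$ and $\chi_1\ne\chi_2\omega$.
\end{itemize}
Put $\theta=\chi_1^{-1}\chi_2$, and let $\G=\G_\theta(X)\in\Lambda$ be the Iwasawa power series of Section~\ref{KL}.
\begin{itemize}
\item[(1)] Every $\varphi\in\mathfrak{X}_{\I}$ satisfies
\begin{equation}\label{bound}
\sharp\mathcal{L}(\rho_{f_\varphi})\le \ord_{\varpi_\varphi}L_p(1-k_\varphi,\chi_{\zeta_\varphi}\theta\omega)+1.
\end{equation}
\item[(2)] We have $\theta=\chi$, and equality in \eqref{bound} for every $\varphi$, if
\begin{itemize}
\item[(R)] $N=1$ and $\mathbf{T}(\chi,\Lambda)\cong\Lambda$ as a $\Lambda$-algebra.
\end{itemize}
\item[(3)] We have equality in \eqref{bound} for every $\varphi$ if both of the following hold:
\begin{itemize}
\item[(C)] $X_\infty^{\theta^{-1}}$ and $Y_\infty^{\theta}$ are cyclic over $\Z_p[\theta][[\Gal(F_\infty/\Q(\mu_{Np}))]]\cong\Lambda$;
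\item[(P)] $\G\,\I$ is a prime ideal of $\I$.
\end{itemize}
\end{itemize}
\end{thm}

The proof in \cite{Y} first expresses $\sharp\mathcal{L}(\rho_{f_\varphi})$ through the reducibility ideal $J\subset\I$, by means of the Bruhat--Tits tree and Ribet's lemma. It then shows $\G\in J$, using Fitting ideals and the main conjecture proved by Mazur and Wiles \cite{MW}. Part (2) also needs a theorem of Wiles on the Eisenstein ideal \cite[Theorem 4.1]{W2}.

We use none of these tools. Our observation is that the weaker inclusion
\begin{equation}\label{key}
\G J\subset J^2
\end{equation}
is enough, because $J$ can be cancelled as soon as it becomes principal. This happens in every $\mathcal{O}_\varphi$, which gives (1). Under (C) it happens in $\I$ itself, which gives (3). Now \eqref{key} only says that $\G$ annihilates $J/J^2$. This module is generated by images of $X_\infty$, so Stickelberger's theorem applies, as it did for Herbrand. Moreover, the generators of $J$ are polynomials in traces, so their continuity and their behaviour under specialization need no separate argument. For (2) we write down one cusp form congruent to the Eisenstein series.

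\begin{rem}
The individual devices below are known. The lattice count is a special case of Bella\"iche--Graftieaux \cite[Th\'eor\`eme 4.1.3]{BG}, and $J$ is the ideal of Bella\"iche--Chenevier \cite{BC}. The functions $a,d,x$ form a pseudo-representation in the sense of Wiles \cite{W1}. The unramified cocycle is that of Ribet \cite{R1} and Wiles \cite[\S6]{W2}, as in \cite{Y}. The passage from cyclicity to principality is also used in \cite{Y}; compare \cite{HP,K}. Relations between Iwasawa modules and the Eisenstein ideal modulo its square are studied in \cite{S,WW}. The removal of the constant term in Section~\ref{rankone} follows \cite{R1,W2,E}; for the rank one case see also \cite{BP}.

Another approach to (1) and (2) is to determine the whole cuspidal Hecke algebra modulo the Eisenstein ideal, as Emerton \cite{E}, Ohta \cite{O} and Lafferty \cite{L} do. We do not need that computation either. The cocycles, which are needed in any case to make use of (C), already give (1).
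\end{rem}

\begin{out}
Section 2 states the standard facts that we use and puts Stickelberger's theorem into our normalization. Section 3 counts the lattices, proves \eqref{key}, treats the condition (R) and then deduces Theorem \ref{main}. Section 4 returns to $\Delta$.
\end{out}

\section{Hida deformation, $p$-adic $L$-function and Stickelberger's theorem}

We keep the hypotheses of Theorem \ref{main} up to and including (D). The conductors of $\chi_1$ and $\chi_2$ are coprime, so their product is $Np$. Hence $\theta$ has conductor $Np$, and $\chi_1$ is unramified at $p$. By the Chinese remainder theorem $\Z_p[\theta]=\Z_p[\chi_1,\chi_2]=\Z_p[\chi]$, so the enlargement of $\I$ allowed in \cite{Y} is unnecessary. Since $p\nmid\phi(Np)$, a nonzero value of a character modulo $Np$ is congruent to $1$ modulo $\m$ only if it equals $1$. Finally $\theta(-1)=\chi(-1)=-1$, because $f_\varphi\neq0$.

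Write $\chi_{\mathrm{cyc}}(g)=\omega(g)u^{s(g)}$ and define
$$\eta:\Gal(F_\infty/\Q)\to\Lambda^\times,\qquad \eta(g)=\theta(g)\,\bigl(u(1+X)\bigr)^{s(g)}.$$
Then $\eta\equiv\theta\bmod\m$, and $\eta=\theta$ on $\Delta_{Np}$. For $n$ prime to $Np$, let $\sigma_n\in\Gal(F_\infty/\Q)$ act on $\mu_{Np^\infty}$ as the $n$-th power, and put $\eta(n)=\eta(\sigma_n)$. Let $\nu_k:\Lambda\to\Z_p[\chi]$ be evaluation at $X=u^{k-2}-1$. Thus
$$\nu_k(\eta(n))=\theta\omega^{1-k}(n)\,n^{k-1}.$$
By Weierstrass preparation, an element of $\Lambda$ killed by infinitely many $\nu_k$ is zero. Finitely generated $\I$-modules carry the $\m$-adic topology. They are pro-$p$ groups, and their submodules are closed.

\subsection{Galois representations and ordinary forms}

\begin{thm}[Hida {\cite[Theorem 2.1]{H1}}, Wiles {\cite[\S2.2]{W1}}]\label{galois}
The representation $\rho_{\F}:G_{\Q}\to\mathrm{GL}_2(\mathrm{Frac}\,\I)$ is unramified outside $Np$ and has determinant $\chi_1^2\eta$. Its trace is a continuous function $G_{\Q}\to\I$ with $\tr\rho_{\F}(\mathrm{Frob}_l)=c(l,\F)$ for $l\nmid Np$. In a suitable basis,
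$$\rho_{\F}|_{D_p}=\begin{pmatrix}\varepsilon_1&0\\ *&\varepsilon_2\end{pmatrix}\quad\text{with $\varepsilon_1$ unramified.}$$
\end{thm}

The continuous representation $\rho_{f_\varphi}:G_{\Q}\to\mathrm{GL}_2(K_\varphi)$ is irreducible \cite[Theorem 2.3]{R2}. By the Chebotarev density theorem, its trace and determinant are the images under $\varphi$ of those of $\rho_{\F}$.

For part (2) only, we need a special case of Hida's control theorem. A modular form is called ordinary if it is fixed by the projector $e=\lim U_p^{n!}$.

\begin{thm}[Hida {\cite[\S7.3]{H2}}]\label{control}
Let $N=1$ and $W=\{k\ge4\mid\omega^{k-1}=\chi\}$. Let $k\in W$ and let $h\in M_k(\Gamma_0(p),\Z_p)$ be ordinary. Then $h=\nu_k(\mathscr{H})$ for some $\mathscr{H}\in\Lambda[[q]]$ such that $\nu_{k'}(\mathscr{H})$ is an ordinary form in $M_{k'}(\Gamma_0(p),\Z_p)$ for all $k'\in W$. If $h$ is cuspidal, one can take $\mathscr{H}\in S^{\mathrm{ord}}(\chi,\Lambda)$.
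\end{thm}

\subsection{The Iwasawa power series as an annihilator}\label{KL}

The Kubota--Leopoldt function satisfies
$$L_p(1-k,\psi)=-\bigl(1-\psi\omega^{-k}(p)p^{k-1}\bigr)B_{k,\psi\omega^{-k}}/k\qquad(k\ge1).$$
The character $\theta\omega$ is even, nontrivial by (D), and of order prime to $p$. So Iwasawa's construction \cite[Theorem 7.10]{Wa} gives, after a change of variable, a unique $\G\in\Lambda$ with
\begin{equation}\label{interp}
\G(\zeta u^{k-2}-1)=L_p(1-k,\chi_\zeta\theta\omega)\qquad(k\ge2,\ \zeta\in\mu_{p^\infty}).
\end{equation}
This is the series $\G_\theta$ of \cite{Y}. If $k\equiv1\bmod(p-1)$, then $\nu_k(\G)=-B_{k,\theta}/k$. As $k$ and $\theta$ are odd, this value is nonzero, so $\G\ne0$.

In this subsection $m=Np^j$ with $j\ge1$, and $\sum_n$ runs over the integers $0<n<m$ prime to $m$. We use two classical facts.
\begin{itemize}
\item Stickelberger's theorem \cite[\S6.2]{Wa}: for $t$ prime to $m$, the element $\Theta_m=\sum_n\lfloor tn/m\rfloor\sigma_n^{-1}$ annihilates the class group of $\Q(\mu_m)$.
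\item The limit formula \cite[Lemma 7.11]{Wa}: $\frac1m\sum_n\theta(n)n^k$ tends $p$-adically to $B_{k,\theta}$ as $j\to\infty$.
\end{itemize}
The next lemma is the usual form of Stickelberger's theorem over $F_\infty$. We include the deduction so that the normalizations can be checked.

\begin{lem}\label{stick}
Let $M$ be a finitely generated $\I$-module. Let $z:X_\infty\to M$ be a continuous homomorphism with $z(\sigma\cdot g)=\eta(\sigma)^{-1}z(g)$ for all $\sigma\in\Gal(F_\infty/\Q)$ and $g\in X_\infty$. Then $\G z=0$.
\end{lem}

\begin{proof}
Choose $t>0$ prime to $Np$ with $\theta\omega(t)\ne1$. Then $\eta(t)^{-1}-t$ is a unit of $\Lambda$. Put $\alpha_m=\sum_n\lfloor tn/m\rfloor\eta(n)$, and let $\alpha$ be a limit point of this sequence in the compact ring $\Lambda$. The module $X_\infty$ is the inverse limit of the $p$-class groups of the fields $\Q(\mu_m)$, so $\Theta_mg\to0$ for each $g\in X_\infty$. Since $z(\Theta_mg)=\alpha_mz(g)$, we get $\alpha z=0$.

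It remains to show that $\alpha=(\eta(t)^{-1}-t)\G$. Let $k>1$ with $k\equiv1\bmod(p-1)$, and put $S_m=\sum_n\theta(n)n^k$. The map $n\mapsto tn-m\lfloor tn/m\rfloor$ permutes the indices, so the binomial theorem gives
$$S_m\equiv\theta(t)t^kS_m-km\,\theta(t)t^{k-1}\nu_k(\alpha_m)\pmod{m^2}.$$
Dividing by $km\,\theta(t)t^{k-1}$ and passing to the limit, we find
$$\nu_k(\alpha)=\bigl(t-\theta(t)^{-1}t^{1-k}\bigr)B_{k,\theta}/k=\nu_k\bigl((\eta(t)^{-1}-t)\G\bigr).$$
This holds for infinitely many $k$, which proves the identity.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Counting lattices by means of $J$}

Write $\rho=\rho_{\F}$. Choose $g_0\in I_p$ with $\theta(g_0)\ne1$, and put $\lambda=\eta(g_0)$. Then $1-\lambda$ is a unit and $\chi_1(g_0)=1$. In the basis of Theorem \ref{galois}, $\rho(g_0)$ has diagonal entries $1,\lambda$. We replace the first basis vector by an eigenvector for the eigenvalue $1$. Then
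$$\rho=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad \rho(g_0)=\begin{pmatrix}1&0\\0&\lambda\end{pmatrix},\qquad b|_{D_p}=0,\qquad a|_{I_p}=1.$$
Put $x(g,h)=b(g)c(h)$. Matrix multiplication gives
\begin{equation}\label{trace}
\begin{gathered}
a(g)=\frac{\tr\rho(g_0g)-\lambda\tr\rho(g)}{1-\lambda},\qquad d=\tr\rho-a,\\
x(g,h)=a(gh)-a(g)a(h).
\end{gathered}
\end{equation}
Hence $a$, $d$ and $x$ are continuous functions with values in $\I$. The \emph{reducibility ideal} $J\subset\I$ is the ideal generated by the values of $x$. For any ideal $\mathfrak{a}\subset\I$, substitution in \eqref{trace} shows that
\begin{equation}\label{crit}
\tr\rho\equiv\chi_1+\chi_1\eta\bmod\mathfrak{a}\quad\Longrightarrow\quad a\equiv\chi_1\bmod\mathfrak{a}\ \text{ and }\ J\subset\mathfrak{a}.
\end{equation}
By (D) this applies to $\mathfrak{a}=\m$. In particular $J\subset\m$.

\begin{prp}\label{count}
For every $\varphi\in\mathfrak{X}_{\I}$ there is an integer $n_\varphi$ with $\varphi(J)\mathcal{O}_\varphi=\varpi_\varphi^{n_\varphi}\mathcal{O}_\varphi$, and $\sharp\mathcal{L}(\rho_{f_\varphi})=n_\varphi+1$. In particular $J\neq0$.
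\end{prp}

\begin{proof}
Let $v_1,v_2$ be eigenvectors of $\rho_{f_\varphi}(g_0)$ for its eigenvalues $1,\varphi(\lambda)$. Let $a',b',c',d'$ be the entries of $\rho_{f_\varphi}$ in this basis. The formulas \eqref{trace} hold for $\rho_{f_\varphi}$ as well, so
$$a'=\varphi\circ a,\qquad d'=\varphi\circ d,\qquad b'(g)c'(h)=\varphi(x(g,h)).$$
The functions $b'$ and $c'$ are bounded by compactness and nonzero by irreducibility. Let $\beta$ and $\gamma$ be the least valuations of their values. Then $n_\varphi=\beta+\gamma$.

A stable lattice is preserved by $(\rho_{f_\varphi}(g_0)-\varphi(\lambda))/(1-\varphi(\lambda))$, which is the projection onto $K_\varphi v_1$ along $K_\varphi v_2$. So it has the form
$$\varpi_\varphi^i\mathcal{O}_\varphi v_1\oplus\varpi_\varphi^j\mathcal{O}_\varphi v_2.$$
Since $a'$ and $d'$ are integral, such a lattice is stable exactly when $-\gamma\le i-j\le\beta$. An isomorphism between stable lattices extends to a matrix commuting with $\rho_{f_\varphi}$. This matrix is diagonal because it commutes with $\rho_{f_\varphi}(g_0)$, and then scalar because $b'\ne0$. The isomorphism classes therefore correspond to the $\beta+\gamma+1$ possible values of $i-j$.
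\end{proof}

\subsection{The Iwasawa power series annihilates $J/J^2$}

Let $\bar x(g,h)$ be the class of $x(g,h)$ in $J/J^2$. Put $H=\Gal(\overline{\Q}/F_\infty)$ and $[\sigma,g]=\sigma g\sigma^{-1}g^{-1}$.

\begin{prp}\label{pairing}
The restriction of $\bar x$ to $H\times H$ induces a continuous biadditive map $X_\infty\times Y_\infty\to J/J^2$. Its values generate $J/J^2$ over $\I$, and
\begin{equation}\label{equiv}
\bar x(\sigma g\sigma^{-1},h)=\eta(\sigma)^{-1}\bar x(g,h),\qquad \bar x(g,\sigma h\sigma^{-1})=\eta(\sigma)\,\bar x(g,h)
\end{equation}
for $g,h\in H$ and $\sigma\in G_{\Q}$.
\end{prp}

\begin{proof}
\emph{The diagonal entries.} By \eqref{trace} and \eqref{crit}, $a\chi_1^{-1}\bmod J$ is a continuous character with values in the pro-$p$ group $1+\m/J$. It is unramified at every prime not dividing $N$, including $p$. By the Kronecker--Weber theorem it factors through $\prod_{l\mid N}\Z_l^\times$. As $p\nmid N\phi(N)$, it is trivial. Since $ad\equiv\det\rho\bmod J$, we obtain
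$$a\equiv\chi_1,\qquad d\equiv\chi_1\eta\pmod J.$$

\emph{Additivity.} Put $z(g)=(\chi_1\eta)(g)^{-1}\bar x(g,h)$ for fixed $h\in G_{\Q}$, and $w(h)=\chi_1(h)^{-1}\bar x(g,h)$ for fixed $g\in G_{\Q}$. We have
$$b(gg')=a(g)b(g')+b(g)d(g'),\qquad c(hh')=c(h)a(h')+d(h)c(h').$$
Multiply these by $c(h)$ and $b(g)$ respectively, and reduce modulo $J^2$. This gives
$$z(gg')=z(g)+\eta(g)^{-1}z(g'),\qquad w(hh')=w(h)+\eta(h)w(h').$$
So $z$ and $w$ are $1$-cocycles on $G_{\Q}$. Since $\chi_1$ and $\eta$ are trivial on $H$, it follows that $\bar x$ is biadditive on $H\times H$ and satisfies \eqref{equiv}.

\emph{Generation.} As $z(g_0)=w(g_0)=0$, the cocycle relations give
$$z([g_0,g])=(\lambda^{-1}-1)z(g),\qquad w([g_0,h])=(\lambda-1)w(h).$$
Hence, for all $g,h\in G_{\Q}$, the element $\bar x(g,h)$ is a unit multiple of $\bar x([g_0,g],[g_0,h])$. Both commutators lie in $H$.

\emph{Ramification.} The target $J/J^2$ is an abelian pro-$p$ group, so it remains to examine inertia groups. By \eqref{equiv}, one inertia group for each rational prime $l$ is enough. For $l\nmid Np$, both $b$ and $c$ vanish on $I_l$. This is all that is needed in the second variable. In the first variable, $b$ also vanishes on $I_p$.

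Now let $l\mid N$, $g\in I_l\cap H$ and $h\in H$. Since $\theta$ has conductor $Np$, there is $\sigma\in I_l$ with $\theta(\sigma)\ne1$. Tame inertia is abelian, so $[\sigma,g]$ lies in the intersection of $H$ with the wild inertia group. This intersection is pro-$l$, so $\bar x(\,\cdot\,,h)$ kills it. Thus
$$0=\bar x([\sigma,g],h)=(\eta(\sigma)^{-1}-1)\,\bar x(g,h).$$
The factor $\eta(\sigma)^{-1}-1$ is a unit, so $\bar x(g,h)=0$.
\end{proof}

\begin{cor}\label{ann}
We have $\G J\subset J^2$. Under (C), the ideal $J$ is principal.
\end{cor}

\begin{proof}
By Lemma \ref{stick}, $\G$ kills $\bar x(g,h)$ for all $g\in X_\infty$ and $h\in Y_\infty$. These values generate $J/J^2$, which proves the first assertion.

By \eqref{equiv} and continuity, $\Z_p[[\Gal(F_\infty/\Q)]]$ acts on the pairing through $\eta^{-1}$ in the first variable and through $\eta$ in the second. In particular the pairing factors through $X_\infty^{\theta^{-1}}\times Y_\infty^\theta$. Under (C), its value on a pair of generators therefore generates $J/J^2$. Since $J\subset\m$, Nakayama's lemma shows that $J$ is principal.
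\end{proof}

\subsection{The Eisenstein congruence under the condition (R)}\label{rankone}

\begin{prp}\label{cong}
Under (R), we have $\theta=\chi$ and $J\subset\G\,\I$.
\end{prp}

\begin{proof}
The conductor of $\chi_1$ divides $N=1$, so $\chi_1=1$ and $\theta=\chi$. The set $W$ of Theorem \ref{control} is infinite and consists of even integers. For even $k\ge4$ put
$$E_k=-\frac{B_k}{2k}+\sum_{n\ge1}\sum_{r\mid n}r^{k-1}q^n.$$
The Eisenstein subspace of $M_k(\Gamma_0(p))$ has the basis
$$E_k^*=E_k(q)-p^{k-1}E_k(q^p),\qquad E_k(q)-E_k(q^p),$$
on which $U_p$ acts by $1$ and $p^{k-1}$. So an ordinary form is the sum of a cusp form and a multiple of $E_k^*$. Since $B_k\ne0$, an ordinary form with constant term $0$ is cuspidal.

Choose one weight in $W$, and a monomial of that weight in $240E_4$ and $-504E_6$. It has integer coefficients and constant term $1$. Apply $e$, which preserves constant terms, and lift the result to a series $\mathscr{H}$ by Theorem \ref{control}. The constant term of $\mathscr{H}$ specializes to $1$, so it is a unit of $\Lambda$. We rescale $\mathscr{H}$ to make it $1$. Define
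$$\mathscr{E}=\frac{\G}{2}+\sum_{n\ge1}\ \sum_{r\mid n,\ p\nmid r}\eta(r)\,q^n,\qquad \mathscr{D}=\mathscr{E}-\frac{\G}{2}\,\mathscr{H}.$$
For $k\in W$ we have $\nu_k(\mathscr{E})=E_k^*$ by \eqref{interp}. So $\nu_k(\mathscr{D})$ is ordinary with constant term $0$, and hence cuspidal. By Theorem \ref{control} it lies in $\nu_k(S^{\mathrm{ord}}(\chi,\Lambda))$.

Let $l\ne p$ be a prime. By (R), $T(l)$ is a scalar in $\Lambda$, and its action on $\F$ shows that this scalar is $c(l,\F)$. Comparing the coefficients of $q$ in $T(l)\nu_k(\mathscr{D})=\nu_k(c(l,\F)\mathscr{D})$ for all $k\in W$, we get
$$c(l,\mathscr{D})=c(l,\F)\,c(1,\mathscr{D}).$$
Modulo $\G$ this reads $1+\eta(l)\equiv c(l,\F)$. By the Chebotarev density theorem $\tr\rho\equiv1+\eta\bmod\G\,\I$, and \eqref{crit} gives $J\subset\G\,\I$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varphi\in\mathfrak{X}_{\I}$ and put $v=\ord_{\varpi_\varphi}\varphi(\G)$. By Proposition \ref{count} and \eqref{interp}, the two sides of \eqref{bound} are $n_\varphi+1$ and $v+1$.

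(1) Applying $\varphi$ to $\G J\subset J^2$ gives $v+n_\varphi\ge2n_\varphi$. Hence $n_\varphi\le v$.

(2) Proposition \ref{cong} gives $\theta=\chi$ and the opposite inequality $n_\varphi\ge v$.

(3) By Corollary \ref{ann} we have $J=y\,\I$, where $0\ne y\in\m$. From $\G y\in y^2\I$ we see that $y$ divides $\G$. By (P), the nonzero element $\G$ is irreducible. As $y$ is not a unit, $J=\G\,\I$, and so $n_\varphi=v$.
\end{proof}

\begin{rem}
The equality of ideals $J=\G\,\I$ also holds under (R). Indeed, write $J=\G\mathfrak{a}$ by Proposition \ref{cong}. Then \eqref{key} gives $\mathfrak{a}=\mathfrak{a}^2\ne0$, so $\mathfrak{a}=\I$ by Nakayama's lemma. Outside the cases (R) and (C), our argument does not give the auxiliary statement $\G\in J$ of \cite[Proposition 3.8]{Y}, and Theorem \ref{main} does not require it.
\end{rem}

\section{An example}

Let $p=691$, $N=1$ and $\chi=\omega^{11}$. The ordinary $p$-stabilization of $\Delta$ is $\nu_{12}(\F)$ for an eigenform $\F\in S^{\mathrm{ord}}(\chi,\Lambda)$ (see \cite[\S7.6]{H2}). By Ramanujan's congruence, (D) holds with $\chi_1=1$. Since $B_{12}=-691/2730$, the value
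$$L_p(-11,\omega^{12})=-(1-p^{11})B_{12}/12$$
has valuation $1$. Theorem \ref{main}(1) gives $\sharp\mathcal{L}(\rho_\Delta)\le2$. Proposition \ref{count} and $J\subset\m$ give $\sharp\mathcal{L}(\rho_\Delta)\ge2$. This recovers the result of Greenberg and Monsky.

\end{document}
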